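\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\core}{core}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (restated).}\itshape}{\par\medskip}

\title{Invertible Bloom Lookup Tables\\ with Optimal Memory and Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We study how much memory and randomness an Invertible Bloom Lookup Table (IBLT) needs in order to list $n$ keys from a universe of size $u$ by peeling, with failure probability $\delta=2^{-\lambda}$. The Stacked IBLT of Fleischhacker, Larsen, Obremski and Simkin uses $O(n+\lambda\lg\lambda)$ cells and $O((\lambda+\lg n)(\lambda+\lg\lg n)\lg u)$ random bits.

We give an explicit IBLT that meets the same space bound with only $O(\lambda+\lg n+\lg\lg u)$ random bits in total. We also determine the optimal number of cells. For $u\ge\min\{n,\lambda\}^3$ it is $\Theta(n+\lambda\lg(1+n/\tau))$, where $\tau=\max\{1,\lambda/\lg u\}$. Thus the space of the Stacked IBLT is optimal for long keys and can be reduced for short keys. When $1/u\le\delta\le n^{-\lg\lg n}$, our explicit construction is simultaneously optimal, up to constant factors, in cells, random bits and cells touched per update.
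\end{abstract}

\section{Introduction}

An Invertible Bloom Lookup Table, introduced by Goodrich and Mitzenmacher~\cite{GM11}, maintains a set of key-value pairs under insertions and deletions. Its size is governed by a threshold $n$ fixed in advance. The set may grow far beyond $n$, and it can be listed whenever its size is back to at most $n$. Because the table is linear in its contents, two parties can subtract their tables and list the difference of their sets. This is the basis of its use in set reconciliation and in compressing encrypted data.

\paragraph*{Peeling.}
The table has $m$ cells, and hashing assigns a set of cells to each key. A cell records the number of pairs assigned to it, the sum of their keys and the sum of their values. A cell with count one therefore displays a pair. The ListEntries operation outputs such a pair, deletes it from all its cells, and repeats. Throughout this paper, an IBLT is a table decoded by this peeling process. The assignment of cells to keys may follow any distribution. Its \emph{degree} is the largest number of cells assigned to a key.

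\paragraph*{Memory Usage and Randomness.}
Let the keys come from a universe $U$ of size $u$, let $\delta$ be the allowed failure probability, and write $\lambda=\lg(1/\delta)$. Cryptographic applications need $\delta$ to be negligible. The original IBLT then uses $O(n+n\lambda/\lg n)$ cells and fully random hash functions.

Fleischhacker, Larsen, Obremski and Simkin~\cite{FLOS23} improved both aspects with the Stacked IBLT. It has $O(n+\lambda\lg\lambda)$ cells in $O(\lambda+\lg n)$ rows, and each row has its own $O(\lambda+\lg\lg n)$-wise independent hash function. Its degree is $O(\lambda+\lg n)$, and its random seed has
\[
O\bigl((\lambda+\lg n)(\lambda+\lg\lg n)\lg u\bigr)
\]
bits. This leaves two questions. How short can the seed be? And is the term $\lambda\lg\lambda$ necessary?

\subsection{Our Contributions}

Our first result replaces the product in the seed length by a sum. We call a construction \emph{explicit} if the cells of a key can be computed from the seed in time polynomial in $\lg(um/\delta)$.

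\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $2\le n\le u$, $\delta\le1/2$ and $m\ge C(n+\lambda\lg n)$, there is an explicit IBLT with threshold $n$, failure probability at most $\delta$ and at most $m$ cells. Its seed has $O(\lg(m/\delta)+\lg\lg u)$ bits and its degree is $O(\lambda/\lg(m/\lambda)+\lg\lg m)$.
\end{theorem}

Since $\lambda\lg n\le\lambda\lg\lambda+n$, the smallest allowed $m$ is within the space bound of the Stacked IBLT. The seed then has $O(\lg(n/\delta)+\lg\lg u)$ bits. For example, when $u$ and $1/\delta$ are polynomial in $n$, the seed shrinks from $O(\lg^3n)$ to $O(\lg n)$ bits and the degree from $O(\lg n)$ to $O(\lg\lg n)$. For $\delta\le1/n$ and $u\ge n^3$ this seed length is optimal unless $m=\Omega(n\lg u)$, which is the size at which no randomness is needed (Proposition~\ref{prop:lower}).

Our second result settles the number of cells.

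\begin{theorem}\label{thm:space}
Let $2\le n\le u$, $\delta\le1/2$ and $u\ge\min\{n,\lambda\}^3$, and put $\tau=\max\{1,\lambda/\lg u\}$. The least number of cells of an IBLT with threshold $n$ and failure probability at most $\delta$ is
\[
\Theta\bigl(n+\lambda\lg(1+n/\tau)\bigr).
\]
The lower bound allows unlimited randomness and degree. The upper bound holds with a seed of $O(\lg(n/\delta)+\lg\lg u)$ bits.
\end{theorem}

For keys of $\Omega(\lambda)$ bits the answer is $\Theta(n+\lambda\lg n)$, which Theorem~\ref{thm:main} attains. For shorter keys, the bound is always $O(n+\lambda\lg\lg u)$ and can be smaller than that of the Stacked IBLT. For instance, let $\delta=2^{-n}$. The Stacked IBLT uses $\Theta(n\lg n)$ cells. This is optimal for $u=2^n$, whereas the optimum for $u=n^3$ is $\Theta(n\lg\lg n)$.

Both upper bounds rest on a table of linear size that peels almost all keys. A \emph{layout} is an assignment of cells to keys, and its \emph{cost} bounds both its seed length and its evaluation time (Section~\ref{sec:prelim}).

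\begin{theorem}\label{thm:reduce}
Let $\kappa$ be a power of two and let $1\le a\le\kappa$ be an integer. There is an explicit random layout for $32\kappa$-bit keys with $O(2^a\kappa)$ cells, degree $O(\kappa/a+\lg a)$ and cost $O(\kappa)$ such that, for every set of at most $(1+1/a)2^a\kappa$ keys, peeling leaves more than $\kappa$ keys with probability at most $2^{-\kappa}$.
\end{theorem}

\paragraph*{What Remains Open.}
For $1/u\le\delta\le n^{-\lg\lg n}$ and large $n$, Theorem~\ref{thm:main} with the smallest $m$ is optimal in cells, seed and degree at once. For larger $\delta$ we do not know how to remove the additive $\lg\lg m$ from the degree, and for $\delta=n^{-o(1)}$ we do not claim that the seed is optimal. The saving for short keys in Theorem~\ref{thm:space} uses one fixed, seedless table whose existence we prove by the probabilistic method. Our constants are large and we have not optimized them.

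\subsection{Some More Related Works}

Belazzougui, Kucherov and Walzer~\cite{BKW24} reach small failure probabilities by adding a BCH stash to an IBLT with fully random hashing. The Stuffed IBLT of Klausen, Pagh and Walzer~\cite{KPW26} has constant update time and space within a factor $1+\varepsilon$ of the information-theoretic optimum, with failure probability $n^{-c}$ for constants $c$ and $\varepsilon$. In that range it is smaller and faster than our table, but it uses $n^{\Omega(1)}$-wise independent hashing. Their lower bounds for peeling concern the running times and the leading constant of the space. Liu, Xu, Yang and Zhou~\cite{LXYZ26} come within $O(n)+\lambda\lg^{O(1)}u$ bits of the optimum, with public randomness and a different decoder.

Algebraic sketches~\cite{DORS08} use $O(n)$ field elements and no randomness, and a key contributes to all of them. Our lower bounds are specific to peeling and do not apply to such decoders.

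IBLTs that never fail~\cite{MBYR23} correspond to selective families, whose optimal size is $\Theta(n\lg(u/n))$ for $u\gg n$~\cite{KG85,CMS03}. Theorem~\ref{thm:space} describes the transition from $\Theta(n)$ cells to this size. Finally, Newman's argument~\cite{New91} shortens the seed of any IBLT, but the result is not explicit.

\subsection{Technical Contributions}

A table of linear size is naturally peeled in stages. The keys that reach a stage depend on all earlier hash functions, so each stage seems to need $\lambda$ fresh random bits. We avoid this by recursion. We split the keys into groups with a small-bias function, as Celis, Reingold, Segev and Wieder~\cite{CRSW13} do for load balancing. Each group gets a smaller table that may fail far more often than $\delta$, so its seed is shorter by a constant factor. A small extra table collects the leftovers. Splitting and extra tables of this kind also appear in~\cite{DR09,KPW26}.

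The groups cannot all use the same seed, since they might then fail together. We give them $32$-wise independent neighbors of one random vertex in an expander. This builds on the sampler of Goldreich and Wigderson~\cite{GW97} and resembles the generator of Impagliazzo, Nisan and Wigderson~\cite{INW94}. The seed of the smaller table is paid for only once, and the total length is a geometric series.

For the lower bound, draw two random sets of $s$ keys. If they are disjoint and occupy exactly the same cells, then their union cannot be peeled. The two sets occupy the same cells with probability at least $2^{-H_s}$, where $H_s$ is the entropy of the set of occupied cells. A cell contributes noticeably to $H_s$ only when it receives about a $1/s$ fraction of the universe. Hence $H_2+H_4+H_8+\dots=O(m)$, and some $s\le n/2$ has $H_s=O(m/\lg n)$. Averaging over scales goes back to the radio broadcast bound of Alon, Bar-Noy, Linial and Peleg~\cite{ABLP91}.

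This argument suffices for very large universes. When $u\ll1/\delta$, however, the occupied cells may identify some keys and so force the two sets to intersect. We pin such keys one at a time, as in the passage to a spread family in sunflower arguments~\cite{ALWZ21}, and leave them out of both sets. Leaving them out may create cells of count one, which we prevent by imposing parity constraints. The main step is to restrict the universe beforehand so that these constraints cost less than pinning gains.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[m]=\{1,\dots,m\}$. A \emph{layout} is a map $\Gamma:U\to2^{[m]}$. A nonempty set of keys is \emph{stopping} if no cell holds exactly one of them. A union of stopping sets is stopping, and peeling never removes a key of a stopping subset. So peeling $S$ leaves exactly $\core_\Gamma(S)$, the union of its stopping subsets. An IBLT with threshold $n$ and failure probability $\delta$ is a random layout with $\Pr[\core(S)\ne\emptyset]\le\delta$ for every $S$ with $|S|\le n$.

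To \emph{stack} two layouts is to use both, on disjoint cells. A stopping set of the stack $\Gamma$ is stopping in both parts, so
\begin{equation}\label{eq:stack}
\core_\Gamma(S)\subseteq\core_{\Gamma_2}(\core_{\Gamma_1}(S)).
\end{equation}
Random layouts are stacked with independent seeds unless we say otherwise.

Our building blocks have a parameter $\kappa$ and work on words of $O(\kappa)$ bits. Word operations include multiplication in binary fields. A random layout has \emph{cost} $c$ if its seed has at most $c$ bits and the cells of a key can be computed with at most $c$ word operations.

\paragraph*{Hash Functions.}
Polynomials over binary fields give $k$-wise independent functions $\bits^b\to\bits^{b'}$ from $k\max\{b,b'\}$ random bits. A \emph{$b$-bit fingerprint} is a random map $U\to\bits^b$ under which any two keys collide with probability at most $2^{1-b}$. It needs $O(b+\lg\lg u)$ random bits: view the key as a polynomial over a field of size at least $2^b\lceil\lg u\rceil$, evaluate it at a random point, and apply a pairwise independent function.

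A random bit string is \emph{$\eta$-biased} if the XOR $z$ of any nonempty set of its bits has $|\E(-1)^z|\le\eta$. By Fourier inversion, any $j$ of its bits take prescribed values with probability $2^{-j}\pm\eta$. Such a string of length $R$ needs $O(\lg(R/\eta))$ random bits, and $j$ consecutive bits can be computed with $O(\lg R+j)$ field operations~\cite{NN93,AGHP92}. A function is $\eta$-biased if its table of values is.

\paragraph*{Expanders.}
For even $\ell$ and $\beta\le1/2$, a power of the Margulis--Gabber--Galil graph is a regular graph on $\bits^\ell$ whose nontrivial normalized eigenvalues have absolute value at most $\beta$. Its edges are labeled by strings of $O(\lg(1/\beta))$ bits, and following an edge takes $O(\lg(1/\beta))$ additions. We call it a \emph{$\beta$-expander}, and we pad seeds to even length when needed. We use two standard facts~\cite{AKS87,HLW06}.
\begin{description}
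\item[(E1)] For $B\subseteq\bits^\ell$, the fraction of edges from a uniform vertex that end in $B$ has mean $|B|/2^\ell$ and variance at most $\beta^2$.
\item[(E2)] If $B_1,\dots,B_d$ have density at most $p$, a random walk $v_1,\dots,v_d$ from a uniform vertex has $v_i\in B_i$ for all $i$ with probability at most $(p+\beta)^{d-1}$.
\end{description}

\section{Peeling Almost All Keys with a Short Seed}

\begin{restated}{thm:reduce}
Let $\kappa$ be a power of two and let $1\le a\le\kappa$ be an integer. There is an explicit random layout for $32\kappa$-bit keys with $O(2^a\kappa)$ cells, degree $O(\kappa/a+\lg a)$ and cost $O(\kappa)$ such that, for every set of at most $(1+1/a)2^a\kappa$ keys, peeling leaves more than $\kappa$ keys with probability at most $2^{-\kappa}$.
\end{restated}

We use three lemmas, which are proved after the theorem. The first solves the problem when there are $2^{a/8}$ cells per key. The second splits the keys into groups, and the third supplies the groups with seeds.

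\begin{lemma}\label{lem:wide}
Let $1\le a\le\kappa\le s\le2^{a+1}\kappa$. There is an explicit random layout for $32\kappa$-bit keys with $O(2^{a/8}s)$ cells, degree $O(\kappa/a)$ and cost $O(\kappa)$ such that $\Pr[|\core(S)|>\kappa]\le2^{-3\kappa}$ whenever $|S|\le s$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $t$ be a power of two and let $g:U\to[t]$ be $\eta$-biased. Let $|S|\le t\nu$ and let $k\le\nu$ be a positive even integer. For all $j\in[t]$ and $\Delta>0$,
\[
\Pr\bigl[|S\cap g^{-1}(j)|>|S|/t+\Delta\bigr]\le2(k\nu/\Delta^2)^{k/2}+\eta(2t\nu/\Delta)^k.
\]
\end{lemma}

\begin{lemma}\label{lem:share}
Let $v$ be a uniform vertex of a $\beta$-expander. Independently of $v$, let $y_1,\dots,y_t$ be $32$-wise independent uniform edge labels, and let $\sigma_j$ be the neighbor of $v$ along $y_j$. Let $B_1,\dots,B_t$ have density at most $p$, and let $\varepsilon t\ge64$. The probability that $\sigma_j\in B_j$ for at least $\varepsilon t$ indices $j$ is at most $t\beta^2/p^2+(4p/\varepsilon)^{32}$.
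\end{lemma}

\begin{proof}[of Theorem~\ref{thm:reduce}]
We use induction on $a$. Let $a_0$ be a sufficiently large constant. For $a\le a_0$, apply Lemma~\ref{lem:wide} with $s=2^{a+1}\kappa$. For $a>a_0$, put
\[
a'=\lceil a/2\rceil,\qquad
\kappa'=\begin{cases}\kappa/4&\text{if }\kappa/4\ge a',\\ \kappa/2&\text{otherwise,}\end{cases}
\qquad N=2^a\kappa,\qquad N'=2^{a'}\kappa',\qquad t=N/N'.
\]
Then $a'\le\kappa'$, and $t$ is a power of two with $2^{a/2}\le t\le2^{a/2+2}\le2^\kappa$. Let $\Gamma'_\sigma$ be the layout for $(a',\kappa')$ with seed $\sigma$. Draw the following independently.
\begin{enumerate}
\item An $8\kappa$-bit fingerprint $\varphi$, whose values are padded to $32\kappa'\ge8\kappa$ bits.
\item An $\eta$-biased function $g$ into $[t]$, where $k=2\lceil16\kappa/a\rceil$ and $\eta=2^{-4\kappa}(8at)^{-k}$. Note that $\lg(1/\eta)=O(\kappa)$.
\item Seeds $\sigma_1,\dots,\sigma_t$ for $\Gamma'$, generated as in Lemma~\ref{lem:share} with $\beta=2^{-3\kappa}$.
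\item The layout $W$ of Lemma~\ref{lem:wide} for $s=3N2^{-a/4}$, which lies between $\kappa$ and $2^{a+1}\kappa$.
\end{enumerate}
Our layout consists of $t$ subtables and $W$. A key $x$ with $g(x)=j$ is stored in the cells $\Gamma'_{\sigma_j}(\varphi(x))$ of subtable $j$, and in the cells $W(x)$.

\emph{Failure probability.}
Fix $S$ with $|S|\le(1+1/a)N\le2^{2\kappa}$. The fingerprint is injective on $S$ except with probability $2^{-4\kappa}$.

Let $S_j=S\cap g^{-1}(j)$. Apply Lemma~\ref{lem:split} with $\nu=2N'$ and $\Delta=N'/(2a)$. As $a>a_0$, we have $k\le\nu$ and
\[
k\nu/\Delta^2=8ka^2/N'=O(a2^{-a/2})\le2^{-a/4},\qquad 2t\nu/\Delta=8at.
\]
So the bound of the lemma is at most $3\cdot2^{-4\kappa}$. Since $a'\le2a/3$, we also have $|S|/t+\Delta\le(1+1/a')N'$. Except with probability $3\cdot2^{-3\kappa}$, all groups therefore satisfy $|S_j|\le(1+1/a')N'$.

Fix $\varphi$ and $g$ with these two properties. Let $B_j$ be the set of seeds $\sigma$ for which $\Gamma'_\sigma$ leaves more than $\kappa'$ keys of $\varphi(S_j)$. By induction, its density is at most $p=2^{-\kappa'}$. Take $\varepsilon=2^{-a/4}$. Then $\varepsilon t\ge64$, and $p/\varepsilon\le2^{-\kappa'/2}\le2^{-\kappa/8}$ because $a/4\le\kappa'/2$. By Lemma~\ref{lem:share}, fewer than $\varepsilon t$ groups have $\sigma_j\in B_j$, except with probability $2^{-4\kappa}+2^{64-4\kappa}$. In that case the subtables leave at most
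\[
t\kappa'+\varepsilon t\cdot2N'=N2^{-a'}+2N2^{-a/4}\le s
\]
keys. This set is independent of $W$. By~\eqref{eq:stack} and Lemma~\ref{lem:wide}, at most $\kappa$ keys remain in the whole layout, except with probability $2^{-3\kappa}$. Since $\kappa>a_0$, the failure probabilities sum to less than $2^{-\kappa}$.

\emph{Resources.}
Let $M$ and $M'$ be the numbers of cells of our layout and of $\Gamma'$. Then $M=tM'+O(2^{-a/8}N)$, that is, $M/N=M'/N'+O(2^{-a/8})$. The values of $a$ along the recursion are distinct integers, so $M=O(N)$.

Each level adds $O(\kappa/a)$ to the degree. There are $O(\lg a)$ levels and $\kappa'/a'\le\max\{2,\kappa/(2a)\}$, so the degree is $O(\kappa/a+\lg a)$.

The seed consists of one seed $v$ for $\Gamma'$ and $O(\kappa)$ further bits. Here it matters that the length of an edge label depends only on $\beta$. Evaluating the layout takes one evaluation of $\Gamma'$ and $O(\kappa)$ further operations. As $\kappa'\le\kappa/2$, the total cost is $O(\kappa)$.\qed
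\end{proof}

\paragraph*{Subsampled Rows (Proof of Lemma~\ref{lem:wide}).}
Put $k=\lceil\kappa/a\rceil$ and $\rho=12\cdot2^{a/16}$. Let $R$ be the least power of two that is at least $\rho s$, and let $w=\min\{R,\lceil\rho R/k\rceil\}$. A row has $w$ cells and a pairwise independent function $h$ into $[R]$. It stores $x$ in cell $h(x)$ if $h(x)\le w$, and ignores $x$ otherwise.

Fix $T\subseteq S$ with $|T|=k$. Say that a row \emph{serves} $T$ if some key of $T$ is the only key of $S$ in one of its cells. Let $X$ count the keys of $T$ stored in the row, and let $\mu=\E X=kw/R$. If $w=R$ then $X=\mu$. Otherwise $\mu\ge\rho$, and Chebyshev's inequality gives $\Pr[X\le\mu/2]\le4/\rho$. Let $Y$ count the pairs $(x,y)\in T\times S$ with $x\ne y$ and $h(x)=h(y)\le w$. Then $\E Y\le\mu s/R\le\mu/\rho$, so $\Pr[Y\ge\mu/2]\le2/\rho$. The row serves $T$ when $X>Y$, so it fails to do so with probability at most $6/\rho$.

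Use $d=\lceil176\kappa/a\rceil+1$ rows whose seeds form a walk on a $(6/\rho)$-expander. By (E2), no row serves $T$ with probability at most $2^{-a(d-1)/16}\le2^{-11\kappa}$. The number of sets $T$ is at most
\[
(es/k)^k\le(ea2^{a+1})^k\le2^{4ak}\le2^{8\kappa}.
\]
So all of them are served except with probability $2^{-3\kappa}$. A subset of the core is never served, so the core then has fewer than $k$ keys. There are $dw=O(\rho^2s)$ cells, the degree is at most $d$, and the cost is $O(\kappa+da)=O(\kappa)$.\qed

\paragraph*{Balanced Groups (Proof of Lemma~\ref{lem:split}).}
Let $Z=|S\cap g^{-1}(j)|-|S|/t$. If $g$ is fully random, then $\E e^{\pm\theta Z}\le e^{\theta^2\nu}$ for $0<\theta\le1$. Since $Z^k\le(k/(e\theta))^k(e^{\theta Z}+e^{-\theta Z})$, taking $\theta=\sqrt{k/\nu}$ gives $\E Z^k\le2(k\nu)^{k/2}$.

Now expand $Z^k$ as a polynomial in the indicators of the events $g(x)=j$. The absolute values of its coefficients sum to at most $(2|S|)^k$. Each monomial prescribes some bits of $g$, so its expectation changes by at most $\eta$ when $g$ is $\eta$-biased. Markov's inequality for $Z^k$ gives the claim.\qed

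\paragraph*{Correlated Seeds (Proof of Lemma~\ref{lem:share}).}
By (E1), Chebyshev's inequality and a union bound, except with probability $t\beta^2/p^2$ each $B_j$ receives at most a $2p$ fraction of the edges from $v$. Fix such a $v$, and let $F$ count the indices with $\sigma_j\in B_j$. Then $\E\binom F{32}\le(2pt)^{32}/32!$. If $F\ge\varepsilon t\ge64$, then $\binom F{32}\ge(\varepsilon t/2)^{32}/32!$. Markov's inequality finishes the proof.\qed

\section{IBLTs with Short Seeds}

\subsection{The Explicit Construction}

After Theorem~\ref{thm:reduce}, at most $\kappa$ keys remain, and we can afford a union bound over all their subsets. It therefore suffices to add a layout in which any fixed set is very unlikely to be stopping.

We use geometric subsampling, as in~\cite{VV86}. A \emph{geometric row} has $J=\lceil\lg n\rceil+1$ cells and a pairwise independent function $h$ into $\bits^J$. It stores $x$ in cell $i$ if the first one of $h(x)$ is in position $i$, and nowhere if $h(x)=0$. For a set $T$ with $1\le|T|\le n$, put $i=\lceil\lg|T|\rceil+1$ and $\mu=|T|2^{-i}\in(1/4,1/2]$. Pairwise independence gives
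\begin{equation}\label{eq:geo}
\Pr[\text{cell $i$ holds exactly one key of }T]\ge\mu(1-\mu)\ge3/16.
\end{equation}
The next lemma amplifies this while keeping the degree small.

\begin{lemma}\label{lem:tail}
Let $a$ be at least a sufficiently large constant, and let $\kappa\ge\max\{a,\lg n\}$. There is an explicit random layout for $32\kappa$-bit keys with $O(\kappa(2^a+\lg n))$ cells, degree $O(\kappa/a)$ and cost $O(\kappa)$ in which every set of at most $n$ keys is stopping with probability at most $2^{-2\kappa}$.
\end{lemma}

\begin{proof}
Let $b\in[a,2a)$ be a power of two. A \emph{block} consists of a plain row of $2^a$ cells and $b$ geometric rows whose seeds form a walk on a $(1/16)$-expander. A pairwise independent function sends each key to one cell of the plain row. A second one sends it to one of the geometric rows. A block has degree at most two and a seed of $O(\kappa)$ bits, and it is evaluated with $O(a)$ operations.

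Fix a nonempty $T$ with $|T|\le n$. If $|T|\le2^{a/2}$, a fixed key of $T$ is alone in the plain row except with probability $2^{-a/2}$. Otherwise, by Chebyshev's inequality, every geometric row is sent a key of $T$ except with probability $b^22^{-a/2}$. Given such an assignment, \eqref{eq:geo} and (E2) show that $T$ is stopping with probability at most $(7/8)^{b-1}$. For large $a$, in both cases $T$ is stopping in the block with probability at most $p=2^{-a/8-1}$.

Use $d=\lceil16\kappa/a\rceil+1$ blocks whose seeds form a walk on a $p$-expander. By (E2), $T$ is stopping in all of them with probability at most $(2p)^{d-1}\le2^{-2\kappa}$. There are $d(2^a+bJ)$ cells, the degree is at most $2d$, and the cost is $O(\kappa+da)$.\qed
\end{proof}

\begin{restated}{thm:main}
There is a constant $C$ such that for all $2\le n\le u$, $\delta\le1/2$ and $m\ge C(n+\lambda\lg n)$, there is an explicit IBLT with threshold $n$, failure probability at most $\delta$ and at most $m$ cells. Its seed has $O(\lg(m/\delta)+\lg\lg u)$ bits and its degree is $O(\lambda/\lg(m/\lambda)+\lg\lg m)$.
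\end{restated}

\begin{remark}
Finding the cells of a key takes one fingerprint evaluation and $O(\lg(m/\delta))$ operations on words of $O(\lg(m/\delta))$ bits. With a queue of the cells of count one, ListEntries consists of one scan of the table and at most $n$ deletions.
\end{remark}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\kappa$ be the least power of two that is at least $\lg(4m/\delta)$. Stack the layouts of Theorem~\ref{thm:reduce} and Lemma~\ref{lem:tail}, and address them by a $32\kappa$-bit fingerprint of the key. The cells still sum the original keys. The stack has at most $C_1\kappa(2^a+\lg n)$ cells for an absolute constant $C_1\ge1$, and we take $a=\lfloor\lg(m/(2C_1\kappa))\rfloor\le\kappa$.

We have $\kappa\lg n\le2m/C+2\lg^2(4m)$. As $m\ge C$, this is an arbitrarily small fraction of $m$ for large $C$. Hence the stack has at most $m$ cells and $a$ is large enough for Lemma~\ref{lem:tail}. Also $2^a\kappa\ge m/(4C_1)\ge n$.

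Fix a set of at most $n$ keys. The fingerprint is injective on it except with probability $n^22^{-32\kappa}\le2^{-\kappa}$. The first layout leaves at most $\kappa$ keys except with probability $2^{-\kappa}$. Some subset of these is stopping in the second layout with probability at most $2^\kappa2^{-2\kappa}$. By~\eqref{eq:stack}, peeling fails with probability at most $3\cdot2^{-\kappa}\le\delta$.

The seed has $O(\kappa+\lg\lg u)$ bits and the degree is $O(\kappa/a+\lg\lg m)$. If $\lambda\ge\lg m$, then $\kappa=\Theta(\lambda)$ and $a=\Theta(\lg(m/\lambda))$. Otherwise $\kappa$ and $a$ are both $\Theta(\lg m)$. This gives the stated degree.\qed
\end{proof}

\subsection{Fewer Cells for Short Keys}

For short keys it is cheaper to exclude small stopping sets with certainty. We recall the standard construction of selective families~\cite{KG85,CMS03}, which gives a fixed layout with $O(r\lg u)$ cells and no stopping set of size at most $r$. For each $1\le i\le\lceil\lg r\rceil+1$, take $\lceil2^{i+2}\lg u\rceil$ cells, and put each key in each of them independently with probability $2^{-i}$. By~\eqref{eq:geo}, a set $T$ with $\lceil\lg|T|\rceil+1=i$ is stopping with probability at most $u^{-2^i}$. There are at most $u^{2^{i-1}}$ such sets, and $\sum_{i\ge1}u^{-2^{i-1}}<1$. So some outcome works. For $r=1$, a single cell holding all keys suffices.

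\begin{proof}[of the upper bound in Theorem~\ref{thm:space}]
If $\tau\ge n$, use the fixed layout with $r=n$. Its size is as claimed because $n\lg u=\lambda n/\tau\le\lambda\lg(1+n/\tau)$.

If $\tau<n$, let $\kappa$ be the least power of two that is at least $\lg(4n/\delta)$. Stack the following layouts, the first two addressed by a $32\kappa$-bit fingerprint.
\begin{enumerate}
\item The layout of Theorem~\ref{thm:reduce} with $a=\max\{1,\lceil\lg(n/\kappa)\rceil\}$. It has $O(n+\kappa)$ cells.
\item $11\kappa+1$ geometric rows whose seeds form a walk on a $(1/16)$-expander. We keep only the cells $i>\lg\tau$ of each row, which leaves $O(\kappa\lg(2n/\tau))$ cells.
\item The fixed layout with $r=\lfloor\tau\rfloor$. It has $O(\lambda)$ cells.
\end{enumerate}
Since $\kappa=O(\lambda+\lg n)$ and $\lg^2n=O(n)$, the total size is as claimed. No set of size at most $\tau$ is stopping in the third layout. By~\eqref{eq:geo} and (E2), a set with size in $(\tau,n]$ is stopping in the second with probability at most $(7/8)^{11\kappa}\le2^{-2\kappa}$. The union bound from the previous proof now applies.\qed
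\end{proof}

\section{Lower Bounds for IBLTs}

\subsection{The Number of Cells}

For a fixed layout, let $f_k$ be the fraction of the $k$-subsets of $U$ that are stopping. The lower bound in Theorem~\ref{thm:space} follows from the next lemma, which we prove afterwards.

\begin{lemma}\label{lem:stop}
There are constants $L_0$ and $C_2$ with the following property. Consider a layout with $m$ cells, and positive integers $L\ge L_0$, $r$ and $\nu$ with
\[
2\cdot4^Lr\le\nu\le\min\{m,u^{1/3}\}\qquad\text{and}\qquad m\le Lr\lg u.
\]
Then $f_k\ge2^{-C_2m/L-\nu}$ for some $k\in[\nu]$.
\end{lemma}

We also use a classical observation. If $k\le u^{1/3}$ and $m<\frac23k\lg u$, then $\binom uk\ge u^{2k/3}>2^m$. So two different $k$-sets have the same count modulo two in every cell, and their symmetric difference is a stopping set of size at most $2k$. We call this the \emph{parity argument}.

\begin{proof}[of the lower bound in Theorem~\ref{thm:space}]
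Each peeling step empties a cell for good, so $m\ge n$. We may therefore assume $\lambda\ge16$. Put $\nu=\min\{n,\lfloor\lambda/8\rfloor\}$, so that $2\le\nu\le\min\{m,u^{1/3}\}$. We have $1+n/\tau\le(n/\nu)(1+\nu/\tau)$ and $\lambda\lg(n/\nu)\le16n$. It thus suffices to prove
\begin{equation}\label{eq:goal}
m=\Omega\bigl(\lambda\lg(1+\nu/\tau)\bigr).
\end{equation}
The random layout has $\E f_k\le\delta$ for all $k\in[\nu]$. Fix an outcome with $f_1+\dots+f_\nu\le\nu\delta\le2^{-\lambda/2}$, and let $r=\lceil\tau\rceil$.

Suppose first that $\nu\ge2\cdot4^{L_0}r$, and let $L$ be the largest integer with $2\cdot4^Lr\le\nu$. Then $L=\Theta(\lg(1+\nu/\tau))$. If $m>Lr\lg u$, then $m>L\lambda$. Otherwise Lemma~\ref{lem:stop} gives $\lambda/2\le C_2m/L+\lambda/8$. In both cases~\eqref{eq:goal} holds.

In the remaining case $\nu=O(\tau)$, and it suffices to show $m=\Omega(\min\{\lambda,\nu\lg u\})$. Two independent uniform keys have the same cells with probability at least $2^{-m}$. If $m<(\lg u)/2$, this gives $f_2\ge2^{-m}-1/u\ge2^{-m-1}$, and so $m\ge\lambda/2-1$. Otherwise let $k=\lfloor3m/(2\lg u)\rfloor+1\le4m/\lg u$. If $2k>\nu$, then $m\ge(\nu\lg u)/8$. If $2k\le\nu$, the parity argument gives a stopping set of size at most $2k$. Then $u^{-2k}\le2^{-\lambda/2}$, and so $m\ge\lambda/16$.\qed
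\end{proof}

\paragraph*{Counting Stopping Sets (Proof of Lemma~\ref{lem:stop}).}
Let $A_j\subseteq U$ be the set of keys assigned to cell $j$.

\medskip\noindent\emph{Step 1: restricting the universe.}
Given $V\subseteq U$, put $p_j=\min\{1/r,|A_j\cap V|/u\}$, and call cell $j$ \emph{active} if $p_j\ge1/(4^Lr)$. An active cell has $1/p_j\le\min\{m,u\}$. We will find a set $V$ with $|V|\ge u/2$, a collection of at most $m/L$ \emph{exceptional} cells, and a set $B_j\subseteq A_j\cap V$ for every other active cell, such that
\begin{equation}\label{eq:load}
|B_j|\ge p_ju/2\qquad\text{and}\qquad\omega(x):=\sum_{j:\,x\in B_j}\frac1{p_j}\le7L^2m\quad\text{for all }x\in V.
\end{equation}

Start with $V=U$ and work in rounds. A round begins with no sets $B_j$ and visits the active cells one at a time. A key is \emph{full} if its current load $\omega(x)$ is at least $6L^2m$. If $A_j\cap V$ has at least $p_ju/2$ keys that are not full, let $B_j$ consist of $\lceil p_ju/2\rceil\le p_ju$ of them. Otherwise declare $j$ exceptional for this round. This ensures~\eqref{eq:load}. The total load is at most $mu$, so at most $u/(6L^2)$ keys become full.

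If the round has at most $m/L$ exceptional cells, we stop. Otherwise we delete the full keys from $V$, recompute the $p_j$, and start a new round. The deletion at least halves $p_j$ for every exceptional cell, and no $p_j$ ever increases. A cell can thus be exceptional in at most $2L+1$ rounds before it becomes inactive. So there are at most $L(2L+1)\le3L^2$ deletions, and they remove at most $u/2$ keys. From now on, $V$, the $p_j$, the $B_j$ and the exceptional cells are those of the last round.

\medskip\noindent\emph{Step 2: choosing a scale.}
Consider the $L$ sizes $s=2^ir$ with $L<i\le2L$. Put $z_j=\min\{sp_j,1/(sp_j)\}$, with $z_j=0$ if $p_j=0$. For each cell, the sum of $\sqrt{z_j}$ over these sizes is at most $2/(1-2^{-1/2})<7$. Fix a size $s$ with
\[
\sum_j\sqrt{z_j}\le7m/L.
\]
Call a non-exceptional cell \emph{light} if $sp_j<1$, and \emph{heavy} otherwise. A light cell has $p_j=|A_j\cap V|/u$. A heavy cell is active, so it has a set $B_j$.

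Draw a tuple $X$ uniformly from $V^s$. Let $D(X)$ consist of
\begin{itemize}
\item the exceptional cells,
\item the light cells $j$ such that some entry of $X$ lies in $A_j$, and
\item the heavy cells $j$ such that fewer than $sp_j/4$ entries of $X$ lie in $B_j$.
\end{itemize}
Let $q_j=\Pr[j\in D(X)]$. A light cell has $q_j\le2sp_j$. For a heavy cell, the number of entries in $B_j$ is binomial with mean at least $sp_j/2$, so Chebyshev's inequality gives $q_j\le8/(sp_j)$. In both cases $q_j\le8z_j$. A bit with mean $q$ has entropy at most $2\sqrt q$. By subadditivity of the entropy $H$,
\[
H(D(X))+\E|D(X)|\le\frac mL+3\sum_j\sqrt{8z_j}\le\frac{61m}L.
\]

Put $Q=244m/L$. By Markov's inequality, with probability at least $3/4$ the set $D(X)$ takes a value $D$ with $\lg(1/\Pr[D(X)=D])+|D|\le Q$. There are at most $2^Q$ such values. Moreover, $X$ has a repeated entry with probability at most $s^2/u\le1/4$. Hence there is a set $D^*$ with $|D^*|\le Q$ such that the family $\cF_0$ of tuples with distinct entries and $D(X)=D^*$ satisfies
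\[
|\cF_0|\ge2^{-Q-1}|V|^s.
\]

\medskip\noindent\emph{Step 3: pinning frequent keys.}
We maintain a family $\cF\subseteq\cF_0$ and a set of \emph{pinned} positions on which all its tuples agree. The other positions are \emph{free}. Initially $\cF=\cF_0$ and nothing is pinned.

Let $P$ consist of $D^*$ and all heavy cells $j$ for which at least $sp_j/4$ pinned keys lie in $B_j$. Each cell of the second kind contributes at least $s/4$ to the total load of the pinned keys. With $t$ positions pinned, \eqref{eq:load} therefore gives
\begin{equation}\label{eq:P}
|P|\le Q+\frac{28L^2m}{s}\,t\le Q+\frac{28L^3}{2^L}\,t\lg u\le Q+\frac{t\lg u}{16},
\end{equation}
provided $L_0$ is large. We shrink $\cF$ by two rules.
\begin{itemize}
\item As soon as a cell $j$ joins $P$, including at the start, split $\cF$ by the parity of the number of entries in $A_j$ and keep the larger part.
\item If some key occupies some free position in at least a $u^{-3/4}$ fraction of $\cF$, keep only those tuples and pin that position.
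\end{itemize}
For large $L_0$ we have $u\ge2^{16}$. After $t$ pins, \eqref{eq:P} and $|V|\ge u/2$ give
\begin{equation}\label{eq:density}
1\ge\frac{|\cF|}{|V|^{s-t}}\ge2^{-Q-1-|P|}\bigl(u^{-3/4}|V|\bigr)^t\ge2^{-2Q-1}u^{t/8}.
\end{equation}
Thus $t\le8(2Q+1)/\lg u\le4000r<s$, and the process ends with at least one free position.

\medskip\noindent\emph{Step 4: forming stopping sets.}
Draw $X$ and $X'$ independently and uniformly from the final family $\cF$. The second rule no longer applies, so their free entries share a key with probability at most $s^2u^{-3/4}\le1/2$. Suppose they share none, and let $T$ be the set of these $k=2(s-t)$ free entries. Then $T$ is stopping, because every cell falls under one of three cases.
\begin{itemize}
\item If $j\in P$, then $X$ and $X'$ have the same parity in $A_j$ and the same pinned entries. So $|T\cap A_j|$ is even. This case covers all exceptional cells.
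\item If $j\notin P$ is light, then $j\notin D^*$, and so $T\cap A_j$ is empty.
\item If $j\notin P$ is heavy, then each tuple has at least $sp_j/4$ entries in $B_j$, and fewer than $sp_j/4$ of them are pinned. So each tuple has a free entry in $A_j$, and $|T\cap A_j|\ge2$.
\end{itemize}
Different pairs $(X,X')$ give different ordered $k$-tuples of free entries. By~\eqref{eq:density},
\[
f_k\ge\frac{|\cF|^2}{2u^k}\ge2^{-4Q-3}\Bigl(\frac{|V|}u\Bigr)^k\ge2^{-4Q-3-k}.
\]
Since $k\le2s\le\nu$ and $m\ge L$, the lemma follows.\qed

\subsection{Seed Length and Degree}

The remaining lower bounds are simple counting arguments. The second is the two-key collision argument also used in~\cite{FLOS23}.

\begin{proposition}\label{prop:lower}
Consider an IBLT with threshold $n\ge2$, failure probability $\delta\le1/4$ and $m$ cells.
\begin{enumerate}
\item If $u\ge n^3$ and $m\le(n\lg u)/5$, its seed has at least $\max\{\lambda,\lg\lg u-\lg m\}$ bits. When $\lg m=O(\lambda)$, this is $\Omega(\lg(m/\delta)+\lg\lg u)$.
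\item If $u\ge1/\delta$ and $m\ge2\lambda$, its degree is $\Omega(\lambda/\lg(m/\lambda))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the seed have $\ell$ bits and fix one seed. The parity argument with $k=\lfloor n/2\rfloor\ge n/3$ gives a stopping set of size at most $n$ for this seed, so $2^{-\ell}\le\delta$. Also $u\le2^{m2^\ell}$, since otherwise two keys have the same cells under every seed. This proves the first claim.

With degree $d$, a key has at most $(em/d)^d$ possible sets of cells. So two independent uniform keys have the same cells with probability at least $(em/d)^{-d}$. This probability is at most $\delta+1/u\le2\delta$. Hence $d\lg(em/d)\ge\lambda-1$, which gives the second claim.\qed
\end{proof}

\section{Supporting Subtraction}

The difference of two tables holds pairs with signs $\pm1$, and a count of $\pm1$ no longer certifies that a cell holds a single pair. As usual, we assume that no key occurs with two different values, and we add a checksum field~\cite{GM11}. A small-bias function keeps the seed short.

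Let $b=\lceil\lg(2(n+1)m/\delta)\rceil$, and let $g:U\to\bits^b$ be $2^{-b}$-biased and independent of the layout. Each cell also stores the XOR of $g(x)$ over its keys. The decoder peels a cell if its count $c$ is $\pm1$, the candidate $y=c\cdot\mathit{keySum}$ lies in $U$, and the checksum equals $g(y)$.

\begin{theorem}
With this checksum, the IBLTs of Theorems~\ref{thm:main} and~\ref{thm:space} list any signed set of at most $n$ pairs with probability at least $1-2\delta$. Their bounds on cells, degree and seed length are unchanged.
\end{theorem}

\begin{proof}
The function $g$ needs $O(b+\lg\lg u)$ random bits. Following~\cite{FLOS23}, fix the layout and compare the decoder with an ideal one that recognizes single-pair cells without error. The ideal run passes through at most $n+1$ states, none of which depends on $g$.

A cell holding a single pair always passes the test. Suppose that in some state a cell holds a set $A$ of at least two keys and passes the test with candidate $y$. Then the XOR of $g$ over the nonempty set $A\mathbin{\triangle}\{y\}$ is zero. This XOR is a $2^{-b}$-biased string of $b$ bits, so it is zero with probability at most $2^{1-b}$. By a union bound over states and cells, the two runs differ with probability at most $(n+1)m2^{1-b}\le\delta$. The ideal run fails with probability at most $\delta$ over the layout.\qed
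\end{proof}

\end{document}
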